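\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}[1]{{\mathbb I}_{\{#1\}}}
\def\F{{\cal F}}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1 }}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\LARGE\sf Strong existence of the squared Bessel and\\[0.3cm]
CIR process with skew reflection on an arbitrary\\[0.3cm]
continuous curve of bounded variation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}

\noindent{\bf Summary}: Let $\sigma>0$, $\delta\ge0$, $b\in\R$. Let $\lambda\ge0$ be continuous, with $\lambda^2$ locally of bounded variation. We show that
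$$
dR_t=\sigma\sqrt{R_t}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)dt+(2p-1)d\ell^0_t(R-\lambda^2)
$$
has a strong solution for every $p\in[0,1]$ and every initial value $x\ge0$. The curve may be singular and may vanish on any closed set. Apart from trivial cases, there is no solution for other $p$. For $\delta>0$ and $0<p\le1$ we prove pathwise uniqueness for all $\lambda\in H^{1,2}_{loc}(\R^+)$. The exponent $2$ is optimal: for every $p\in(0,1)$, $p\ne\frac12$, there is a strictly positive curve, lying in $H^{1,q}_{loc}(\R^+)$ for all $q<2$, for which uniqueness in law fails from every initial value.

\section{Introduction}
Let $\R^+=[0,\infty)$, and let $\lambda:\R^+\to\R^+$ be continuous, with $\lambda^2$ locally of bounded variation. For $\sigma>0$, $\delta,x\ge0$ and $b,p\in\R$ we study
\begin{equation}\label{main}
dR_t=\sigma\sqrt{|R_t|}\,dW_t+\frac{\sigma^2}{4}(\delta-bR_t)dt+(2p-1)d\ell^0_t(R-\lambda^2),\qquad R_0=x,
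\end{equation}
on the time interval $\R^+$. Here $\ell^0=\frac12(\ell^{0+}+\ell^{0-})$ is the symmetric semimartingale local time at zero. Our assumption on the curve is exactly what makes $R-\lambda^2$ a continuous semimartingale along with $R$. For $\delta\ge1$ the companion equation for $Y=\sqrt R$ is
\begin{equation}\label{root}
dY_t=\frac\sigma2dW_t+\frac{\sigma^2}{8}\Big(\frac{\delta-1}{Y_t}-bY_t\Big)dt+(2p-1)\ind{\lambda>0}d\ell^0_t(Y-\lambda)+\frac{\ind{\delta=1}}{2}d\ell^{0+}_t(Y),
\end{equation}
with
\begin{equation}\label{rel}
2\sqrt{R}\,d\ell^0(\sqrt R-\lambda)=d\ell^0(R-\lambda^2).
\end{equation}

Trutnau \cite{T1} constructed weak solutions of (\ref{main})--(\ref{rel}) for $\delta\ge1$, $b\ge0$, $p\in(0,1)$ and $\lambda\in H^{1,2}_{loc}(\R^+)$, and indicated a variant for $\delta\in(0,1)$. He used Dirichlet forms on moving domains, which had been applied to monotone curves in \cite{RT}. This method needs a reference density that increases in time, so that $\lambda$ has to increase if $p<\frac12$. It also excludes an exceptional set of starting points and the values $p=0,1$. In \cite{T2} he gave an analytic criterion for pathwise uniqueness. It applies if $d\lambda^2\le\frac{\sigma^2\delta}{4}dt$ and $\frac12<p<1$, or if $d\lambda^2\ge\frac{\sigma^2}{4}(\delta-b\lambda^2)dt$ and $0<p<\frac12$, and he asked whether these conditions can be substantially improved. Non-existence for $p\notin[0,1]$ is obtained there for absolutely continuous $\lambda^2$. Later, \'Etor\'e and Martinez \cite{EM} extended Le Gall's theory \cite{LG} to local times on $C^1$ curves, for bounded and uniformly elliptic coefficients. See also \cite{Wi} for time dependent weights on local times at fixed levels.

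Our main result settles the existence problem for (\ref{main}).

\begin{theo}\label{exist}
(i) If $p\in[0,1]$, then (\ref{main}) has a strong solution. Among all solutions driven by a given Brownian motion there is a largest one if $0<p\le1$, and a smallest one if $0\le p<1$. These are strong solutions.\\
(ii) If $p\notin[0,1]$, $\lambda\not\equiv0$ and $x+\delta>0$, then (\ref{main}) has no weak solution.\\
(iii) Every solution is nonnegative. If $\delta\ge1$, $0<p\le1$ and $\lambda$ is locally of bounded variation, then $\sqrt R$ is a semimartingale and (\ref{root}), (\ref{rel}) hold.
\end{theo}

In the cases left out in (ii), the ordinary CIR process has no local time on the curve and is a solution for every $p$. The next two theorems answer the question of \cite{T2}.

\begin{theo}\label{unique}
Pathwise uniqueness holds for (\ref{main}) in each of the following cases:\\
(i) $\delta>0$, $0<p\le1$ and $\lambda\in H^{1,2}_{loc}(\R^+)$;\\
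(ii) $p\in[0,1]$, and for some nonnegative $m\in L^2_{loc}(\R^+)$, in the sense of measures,
\begin{equation}\label{onesided}
(2p-1)\Big(d\lambda^2-\frac{\sigma^2\delta}{4}dt\Big)\le\min(m\lambda,m^2\lambda^2)\,dt.
\end{equation}
\end{theo}

Both conditions quoted from \cite{T2} are special cases of (\ref{onesided}).

\begin{theo}\label{nonunique}
Let $\sigma,\delta>0$, $b\in\R$ and $p\in(0,1)\setminus\{\frac12\}$. There is a strictly positive $\lambda\in\bigcap_{1\le q<2}H^{1,q}_{loc}(\R^+)$ such that, for every $x\ge0$, (\ref{main}) has two strong solutions with different laws.
\end{theo}

We now describe the method. As in \cite{HS} and \cite{LG}, a piecewise linear function of $R-\lambda^2$ removes the local time, and smoothing this function gives approximate solutions. The difficulty is to identify their limit. A discontinuous coefficient now multiplies $d\lambda^2$, and this measure might charge the contact set $\{R=\lambda^2\}$. The occupation time formula does not exclude this, and the process can indeed be on the curve at a fixed time with positive probability (see \cite{BCS} for reflected Brownian motion, and Section \ref{curve}). We prove in Proposition \ref{sing} that the local times on the curve are always singular with respect to $dt+|d\lambda^2|$. The limit equation on the contact set then equates a singular and an absolutely continuous measure, so both vanish. Strong solutions are obtained by optimizing over the lattice of weak solutions.

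For uniqueness we estimate the logarithm of the distance of two transformed solutions, a device known from \cite{CD}. The zeros of $\lambda$ require a special transformation when $p<\frac12$. The counterexample rests on the fact that a rapidly oscillating curve can push the process arbitrarily hard, however close $p$ is to $\frac12$. We show this by homogenization, which was used in a related spirit in \cite{CS} to disprove the Harnack inequality for parabolic equations with time dependent density. We then make the push reliable by repetition, an idea borrowed from the theory of relay circuits \cite{MS}.

\section{Construction for curves of bounded variation}
\subsection{Notation and tools from stochastic calculus}
By a linear time change we may assume $\sigma=2$. We put $c:=\lambda^2$, $\beta:=2p-1$, and write $\ell^\pm,\ell$ for $\ell^{0\pm},\ell^0$. All semimartingales are continuous, $C$ denotes varying constants, and ``ucp'' means locally uniformly in probability. For a semimartingale $U$, Tanaka's formula and the occupation time formula \cite[Chapter VI]{RY} give
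\begin{gather}
dU^\pm=\pm\ind{\pm U>0}dU+\tfrac12d\ell^\pm(U),\qquad \ind{U=0}dU^\pm=\tfrac12d\ell^\pm(U),\label{tanaka}\\
\ind{U=0}d\langle U\rangle=0,\qquad \ell^\pm_t(U)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t\ind{0<\pm U<\varepsilon}d\langle U\rangle.\label{occ}
\end{gather}
Parts (i)--(iii) of the next lemma are known (cf. \cite{RY}, \cite{OR}).

\begin{lem}\label{tools}
Let $U,V,D$ be semimartingales.\\
(i) If $d\langle U\rangle\le|U|f\,dt$ with $f$ a.s. locally integrable, then $\ell^\pm(U)=0$.\\
(ii) If $0\le U\le V$ and $\ell^+(V)=0$, then $\ind{V=0}dU=0$.\\
(iii) If $V\ge0$ and $\{UV=0\}=\{U=0\}$, then $d\ell^\pm(UV)=V\,d\ell^\pm(U)$.\\
(iv) Let $D\ge0$, $D_0=0$ and $dD=\Sigma\,dW+dA$, where $A$ is locally of bounded variation and $dA\le(m|\Sigma|+m^2D)dt$ for a deterministic $m\in L^2_{loc}(\R^+)$. Then $D=0$.
\end{lem}
\begin{proof}
(i) follows from (\ref{occ}) and dominated convergence. In (ii), $\ind{V=0}dU$ and $\ind{V=0}d(V-U)$ are nonnegative measures by (\ref{tanaka}), and their sum is zero. For (iii), apply the product rule to $(UV)^\pm=U^\pm V$ and restrict to $\{U=0\}$. In (iv), the drift of $\log(1+D/\varepsilon)$ is at most
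$$
\Big(\frac{m|\Sigma|}{D+\varepsilon}+m^2-\frac{\Sigma^2}{2(D+\varepsilon)^2}\Big)dt\le\frac32m^2dt.
$$
By localization and Fatou's lemma, $E\log(1+D_t/\varepsilon)\le\frac32\int_0^tm^2ds$. Let $\varepsilon\downarrow0$.
\end{proof}

If $R$ solves (\ref{main}), then $\ell^\pm(R)=0$ by (i), and $d\ell(R-c)$ does not charge $\{R<0\}$. So the drift of $R^-$ is at most $|b|R^-dt$, and (iv) gives $R\ge0$.

With a nonnegative continuous adapted process $R$ we associate $S:=R-c$ and
$$
dZ:=2\sqrt R\,dW-bS\,dt+d\nu,\quad Z_0:=0,\qquad\mbox{where}\quad d\nu:=(\delta-bc)dt-dc.
$$
Superscripts on $R$ carry over to $S$ and $Z$. The measure $\nu$ is deterministic, and absolutely continuous with respect to $d\mu:=dt+|dc|$. We call $R$ {\it admissible} if
$$
S=S_0+Z+K,
$$
where $K$ is locally of bounded variation and $dK$ is carried by $\{S=0\}$. We then abbreviate $\ell^\pm:=\ell^\pm(S)$, $\ell:=\ell(S)$. The solutions of (\ref{main}) are the admissible processes with $R_0=x$ and $K=\beta\ell$. For admissible $R$, (\ref{occ}) gives
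\begin{equation}\label{contact}
\ind{S=0}R\,dt=0,\qquad\mbox{hence}\qquad\ind{S=0}dZ=\ind{S=0}d\nu.
\end{equation}
Applying (\ref{tanaka}) between $s$ and the last zero of $S$ in $[s,t]$, if there is one, we also get
\begin{equation}\label{skor}
\ell^\pm_t-\ell^\pm_s\le2\sup_{s\le u\le t}\Big|\int_s^u\ind{\pm S>0}dZ\Big|.
\end{equation}

\subsection{Identification of the local times on the curve}
\begin{prop}\label{sing}
If $R$ is admissible, then a.s. $d\ell^+$ and $d\ell^-$ do not charge $\{c=0\}$, and they are singular with respect to $\mu$.
\end{prop}
\begin{proof}
We have $0\le S^+\le R$, $0\le S^-\le c$ and $\ell^+(R)=\ell^+(c)=0$. By Lemma \ref{tools}(ii), $dS^\pm$ vanishes on $\{R=c=0\}=\{S=c=0\}$. With (\ref{tanaka}) this proves the first statement. For the second, consider the deterministic set
$$
F:=\Big\{t>0\ \Big|\ \lim_{h\downarrow0}h^{-1/2}\mu([t-h,t])=\infty\Big\}.
$$

{\it Step 1: if $t>0$, $t\notin F$ and $c(t)>0$, then $A:=\{S_t=0\}$ is a null set.} Choose $h_n\downarrow0$ with $\mu([t-h_n,t])\le C\sqrt{h_n}$. The process $B:=\int(\ind{S>0}-\ind{S\le0})dW$ is a Brownian motion. Put $\xi_n:=h_n^{-1/2}(B_t-B_{t-h_n})$. By Tanaka's formula for $|S|$ and (\ref{contact}), we have on $A$
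$$
\int_{t-h_n}^t2\sqrt R\,dB\le C\sqrt{h_n}+\int_{t-h_n}^t|\delta-bR|\,ds.
$$
Since $R$ is continuous, $h_n^{-1/2}\int_{t-h_n}^t\sqrt R\,dB-\sqrt{R_t}\,\xi_n\to0$ in probability. Therefore
$$
P\big(A\cap\{2\lambda(t)\xi_n>C+1\}\big)\to0.
$$
On the other hand $P(A|\F_{t-h_n})\to{\mathbb I}_A$ in $L^1$, and $\xi_n$ is standard normal and independent of $\F_{t-h_n}$. So the same probability tends to $P(A)P(2\lambda(t)\xi_1>C+1)$. Hence $P(A)=0$.

{\it Step 2.} Let $I_n(t):=[t-\frac1n,t]$, and let $\rho_t$ be the upper limit of $d\ell^+(I_n(t))/\mu(I_n(t))$. We apply Lebesgue's differentiation theorem in the time scale $t\mapsto\mu([0,t])$, which is continuous and strictly increasing. It shows that $\rho\,d\mu$ is the absolutely continuous part of $d\ell^+$, and that for $P\otimes\mu$-a.e. $(\omega,t)$
\begin{equation}\label{leb}
\frac{d\ell^+(I_n(t))}{\mu(I_n(t))}\to\rho_t,\qquad\frac{\mu(I_n(t)\cap\{S\ne0\})}{\mu(I_n(t))}\to\ind{S_t\ne0}.
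\end{equation}
Fix $t\in F$ for which (\ref{leb}) holds a.s. By (\ref{skor}),
$$
\frac12d\ell^+(I_n(t))\le\sup_{u\in I_n(t)}\Big|\int_{t-1/n}^u\ind{S>0}\big(2\sqrt R\,dW+(\delta-bR)ds\big)\Big|+\mu(I_n(t)\cap\{S\ne0\}).
$$
The supremum, multiplied by $\sqrt n$, is bounded in probability, whereas $\sqrt n\,\mu(I_n(t))\to\infty$. Thus $\rho_t=0$ a.s. on $\{S_t=0\}$.

By Fubini's theorem, $\rho\,d\mu$ a.s. does not charge $\{S=0\}\cap F$, nor, by Step 1, the set $\{S=0,\,c>0\}\setminus F$. Since $d\ell^+$ is carried by $\{S=0,\,c>0\}$, we get $\rho\,d\mu=0$. The proof for $\ell^-$ is the same.
\end{proof}

Define
$$
g(s):=(1-p)s^+-ps^-,\qquad a(s):=(1-p)\ind{s>0}+p\ind{s\le0}.
$$

\begin{prop}\label{crit}
Let $p\in\R$, and let $R$ be admissible with $R_0=x$. The following are equivalent:\\
(a) $R$ solves (\ref{main});\\
(b) a.s. there is a bounded Borel function $\theta>0$ on $\R^+$, which may depend on $\omega$, with $\ind{S=0}dg(S)=\theta\ind{S=0}d\nu$;\\
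(c) a.s. $(1-p)\ell^+=p\ell^-$ and $|\nu|(\{S=0\})=0$.\\
In this case
\begin{equation}\label{transf}
\ell^+=2p\ell,\qquad\ell^-=2(1-p)\ell,\qquad dg(S)=a(S)dZ,
\end{equation}
and the last identity remains true for any other choice of the value $a(0)$.
\end{prop}
\begin{proof}
Put $\Lambda:=\frac12((1-p)\ell^+-p\ell^-)$. By (\ref{tanaka}) and (\ref{contact}) we have $\ind{S=0}dg(S)=d\Lambda$ and
$$
dK-\beta\,d\ell=\tfrac12(d\ell^+-d\ell^-)-\ind{S=0}d\nu-\beta\,d\ell=2\,d\Lambda-\ind{S=0}d\nu.
$$
So (c) implies (a), and (a) implies (b) with $\theta=\frac12$. In (b), the left side is singular with respect to $\mu$ by Proposition \ref{sing}, and the right side is absolutely continuous. So both vanish, which gives (c). Finally, (\ref{transf}) follows from (c), (\ref{tanaka}) and (\ref{contact}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(ii)]
Suppose that $R$ is a solution. Since $p$ and $1-p$ have opposite signs, (c) forces $\ell^\pm=0$. So $R$ is the ordinary CIR process. As $x+\delta>0$, the law of $R_s$ has a continuous, strictly positive density $q_s$ on $(0,\infty)$ for every $s>0$. By Tanaka's formula the local times of $S$ at the levels in $[0,1]$ are bounded in $L^2(P)$, so the limit in (\ref{occ}) holds in $L^1(P)$. Fatou's lemma gives
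$$
0=E\ell_t^+\ge4\int_0^t\ind{c(s)>0}\,c(s)\,q_s(c(s))\,ds,
$$
which is false for large $t$.
\end{proof}

\subsection{Weak and strong solutions}
\begin{lem}\label{tight}
Consider a family of nonnegative continuous adapted processes $R$ with uniformly bounded deterministic initial values. Suppose that, with a common constant $C$, each of them satisfies
$$
|S_t-S_s|\le C\sum_{i=1}^3\sup_{s\le u\le t}\Big|\int_s^u\theta^i\,dZ\Big|,\qquad s\le t,
$$
for some predictable $\theta^i$ with $|\theta^i|\le1$. Then every moment of $\sup_{t\le T}R_t$ is bounded uniformly over the family, and the family is tight in $C(\R^+)$. This applies in particular to solutions of (\ref{main}) with varying $p\in[0,1]$ and bounded $x$.
\end{lem}
\begin{proof}
The moment bounds follow, after stopping, from the Burkholder--Davis--Gundy and Gronwall inequalities. Kolmogorov's criterion then gives tightness of the processes $\int\theta^i(2\sqrt R\,dW-bS\,dt)$, while $|\int_s^t\theta^id\nu|\le|\nu|([s,t])$. For solutions, use $S=S_0+Z+\beta\ell$ and (\ref{skor}).
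\end{proof}

\begin{prop}\label{weak}
Let ${\cal P}\subset(0,1)$ be countable. On some filtered probability space there are solutions of (\ref{main}) for all $p\in{\cal P}$ which are driven by the same Brownian motion and increase with $p$.
\end{prop}
\begin{proof}
Let $\varphi$ be a smooth probability density supported in $[0,1]$, and put
$$
f_n(s):=\frac n2\varphi(ns)\log\frac p{1-p},\qquad g_n'(s):=p\exp\Big(-2\int_0^sf_n\Big),\qquad g_n(0):=0.
$$
Then $g_n'=a$ outside $[0,\frac1n]$, and $g'_n$ takes values in $[p_*,1]$, where $p_*:=p\wedge(1-p)$. By the Yamada--Watanabe and comparison theorems \cite[IX, \S3]{RY}, the equation
$$
dR^n=2\sqrt{R^n}\,dW+\big(\delta-bR^n+4R^nf_n(R^n-c)\big)dt,\qquad R^n_0=x,
$$
has a nonnegative strong solution, which increases with $p$. Since $g_n''=-2f_ng_n'$, It\^o's formula gives
$$
dg_n(S^n)=g_n'(S^n)dZ^n.
$$
So Lemma \ref{tight} applies. By Tanaka's formula, the expected local times of $g_n(S^n)$ at time $T$ are bounded uniformly in $n$ and in the level. The occupation time formula yields
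\begin{equation}\label{near}
E\int_0^T\ind{|S^n|<\varepsilon}R^n\,dt\le C\varepsilon.
\end{equation}

Pass to a subsequence and use Skorokhod's representation, jointly for all $p\in{\cal P}$. Then $(R^n,W^n)\to(R,W)$ locally uniformly a.s. The limits are ordered, and $W$ is a Brownian motion for the filtration generated by $W$ and all of them. By Fatou's lemma (\ref{near}) also holds for $R$. Now fix $p$. We claim that
\begin{equation}\label{mart}
\int g_n'(S^n)\sqrt{R^n}\,dW^n\to\int a(S)\sqrt R\,dW\quad\mbox{ucp}.
\end{equation}
Let $0\le\chi\le1$ be continuous, zero near $0$ and one outside $(-\varepsilon,\varepsilon)$. For large $n$ we have $\chi g_n'=\chi a$, which is a continuous function. So (\ref{mart}) holds with the factors $\chi(S^n)$, $\chi(S)$ inserted, since the integrands then converge locally uniformly (see \cite[Theorem 2.2]{KP}). By (\ref{near}) the omitted parts have $L^2$-norm at most $C\sqrt\varepsilon$. This proves the claim.

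Along a further subsequence the convergence in (\ref{mart}) is almost sure. For fixed $\omega$, let $\theta$ be a weak-$*$ limit point of $g_n'(S^n)$ in $L^\infty(\mu)$. We may take $p_*\le\theta\le1$, and $\theta=a(S)$ on $\{S\ne0\}$. We obtain
\begin{equation}\label{limit}
dg(S)=2a(S)\sqrt R\,dW+\theta\,(d\nu-bS\,dt).
\end{equation}
The integral of the last term is adapted, because the other terms are. Hence $g(S)$ is a semimartingale, and so is $S=g(S)^+/(1-p)-g(S)^-/p$. By (\ref{tanaka}), $\ind{S\ne0}dS=\ind{S\ne0}dZ$. The process $S-S_0-Z=\int\ind{S=0}d(S-Z)$ has zero quadratic variation, by (\ref{occ}) and by (\ref{near}) for $R$. So $R$ is admissible, and (\ref{limit}) gives condition (b) of Proposition \ref{crit}.
\end{proof}

Part (i) of the next lemma is in \cite{T2} for $p\in(0,1)$ and equal initial values, and goes back to \cite{We}. We include a short proof.

\begin{lem}\label{lattice}
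Consider solutions driven by the same Brownian motion, with possibly different initial values.\\
(i) If $R^1,R^2$ are solutions for the same $p$, then so are $R^1\vee R^2$ and $R^1\wedge R^2$.\\
(ii) Let $R^n$ be solutions with parameters $p_n\in[0,1]$ and initial values $x_n$, where $p_n\to p$ and $x_n\to x$. Suppose that $R^n$ increases in $n$ and $p>0$, or that $R^n$ decreases in $n$ and $p<1$. Then $R:=\lim R^n$ solves (\ref{main}).
\end{lem}
\begin{proof}
(i) Let $R:=R^1\vee R^2$ and $D:=R^1-R^2$. As $d\langle D\rangle\le4|D|dt$, the local times of $D$ at zero vanish. So $dR=\ind{D>0}dR^1+\ind{D\le0}dR^2$, and $R$ is admissible. Both $S^+-(S^2)^+$ and $(S^2)^--S^-$ lie between $0$ and $D^+$. By Lemma \ref{tools}(ii), $dS^\pm=d(S^2)^\pm$ on $\{D\le0\}$, and therefore $d\ell^\pm(S)=d\ell^\pm(S^2)$ on this set. Likewise $d\ell^\pm(S)=d\ell^\pm(S^1)$ on $\{D\ge0\}$. Thus $R$ inherits condition (c) of Proposition \ref{crit}. The minimum is treated in the same way.

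(ii) By Lemma \ref{tight} and monotonicity, $R$ is finite and continuous, and $R^n\to R$ locally uniformly a.s. The monotone processes $S^n-S^n_0-Z^n$ converge ucp to $S-S_0-Z$. This limit is therefore monotone, and constant on each interval where $S\ne0$. So $R$ is admissible.

If $R^n$ increases, then $\ind{S^n\le0}\to\ind{S\le0}$ at every time. Dominated convergence in the last identity of (\ref{transf}) gives $dg(S)=a(S)dZ$, so (b) holds with $\theta=p$. If $R^n$ decreases, we use (\ref{transf}) with the value $1-p_n$ at zero, and $\ind{S^n\ge0}\to\ind{S\ge0}$. This gives (b) with $\theta=1-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(i)]
Weak solutions exist for $p\in(0,1)$ by Proposition \ref{weak}. They exist for $p=0,1$ by the same proposition and Lemma \ref{lattice}(ii), with $p_n\downarrow0$ or $p_n\uparrow1$.

Let $p>0$, and let $\Theta^*$ be the supremum of $\Theta(R):=E\int_0^\infty e^{-t}\arctan R_t\,dt$ over all weak solutions. We use the Yamada--Watanabe coupling \cite[Section 5.3.D]{KS}: countably many weak solutions can be realized on one filtered space, with a common Brownian motion $W$, so that they are conditionally independent given $W$. It applies to (\ref{main}) because $\ell$ is a function of the path of $R$, by (\ref{occ}).

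Couple a maximizing sequence in this way. By Lemma \ref{lattice}, its running maxima increase to a solution $\overline R$ with $\Theta(\overline R)=\Theta^*$. If $R$ is any solution with the same Brownian motion, then $\Theta(\overline R\vee R)\le\Theta(\overline R)$, and so $R\le\overline R$. In particular, two conditionally independent copies of $\overline R$ coincide. As in the Yamada--Watanabe theorem, it follows that $\overline R$ is an adapted function of $W$. This function gives a solution on every filtered space with a Brownian motion, and the same argument shows that it is the largest one there. For $p<1$, minimize $\Theta$ instead.
\end{proof}

\subsection{Powers of a solution and the square root process}
Let $\delta>0$ and let $R$ be a solution. Proposition \ref{sing} and $\ell^+(R)=0$ give $0=\ind{R=0}dR=\delta\ind{R=0}dt$. Together with (\ref{contact}), this shows that $\{R=0\}$ and $\{S=0\}$ have Lebesgue measure zero.

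\begin{prop}\label{power}
Let $\delta>0$, $0<p\le1$, and let $\lambda$ be locally of bounded variation. Let $r\in[\frac12,1)$ satisfy $\kappa_r:=r(2r-2+\delta)\ge0$. Then for every solution $R$, the process $R^r$ is a semimartingale and
\begin{equation}\label{pow}
dR^r=2rR^{r-1/2}dW+(\kappa_rR^{r-1}-brR^r)dt+\beta rc^{r-1}d\ell+\tfrac12d\ell^+(R^r).
\end{equation}
All terms are locally integrable, and the last one vanishes if $\kappa_r>0$.
\end{prop}
\begin{proof}
Let $\phi(y):=(y+\varepsilon)^r$, $0<\varepsilon\le1$. It\^o's formula reads
\begin{equation}\label{itoeps}
d\phi(R)=2\sqrt R\,\phi'(R)dW-bR\phi'(R)dt+dI^\varepsilon+dJ^\varepsilon,
\end{equation}
where
$$
dI^\varepsilon:=(\kappa_rR+r\delta\varepsilon)(R+\varepsilon)^{r-2}dt\ge0,\qquad dJ^\varepsilon:=\beta\phi'(c)d\ell,\qquad I^\varepsilon_0=J^\varepsilon_0=0.
$$
The other terms of (\ref{itoeps}) converge ucp as $\varepsilon\downarrow0$, and they are bounded in $L^1(P)$ at each time $t$. If $\beta\ge0$, it follows that $J_t^\varepsilon$ is bounded in $L^1(P)$.

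Let $0<p<\frac12$. Write $U:=\phi(R)-\phi(c)=SV$ with the strictly positive semimartingale $V=\int_0^1\phi'(c+vS)dv$. By Lemma \ref{tools}(iii) and Proposition \ref{crit}, $(1-p)\ell^+(U)=p\ell^-(U)$. Hence
$$
dg(U)=a(S)\ind{S\ne0}\big(2\sqrt R\,\phi'(R)dW-bR\phi'(R)dt+dI^\varepsilon-d\phi(c)\big).
$$
Here $a\ge p$, and $dI^\varepsilon$ does not charge $\{S=0\}$. The variation of $\phi(c)$ is at most that of $\lambda^{2r}$, which is locally finite. So $I^\varepsilon_t$ is bounded in $L^1(P)$, and by (\ref{itoeps}) so is $J_t^\varepsilon$.

In all cases, monotone convergence shows that $J^\varepsilon$ converges ucp to the finite process $\int\beta rc^{r-1}d\ell$. Then $I^\varepsilon$ converges ucp to a continuous increasing process $I$, and $R^r$ is a semimartingale. On the open set $\{R>0\}$ we have $dI=\kappa_rR^{r-1}dt$. On its complement, $\ind{R=0}dI=\ind{R=0}dR^r=\frac12d\ell^+(R^r)$. This proves (\ref{pow}). If $\kappa_r>0$, then $R^{r-1}$ is locally integrable, and $\ell^+(R^r)=0$ by Lemma \ref{tools}(i).
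\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}(iii)]
Nonnegativity was shown after Lemma \ref{tools}. Take $r=\frac12$ in Proposition \ref{power}. Lemma \ref{tools}(iii), applied to $S=(\sqrt R-\lambda)(\sqrt R+\lambda)$ as in \cite{T1}, gives (\ref{rel}). With (\ref{rel}), equation (\ref{pow}) becomes (\ref{root}).
\end{proof}

\section{Uniqueness and the regularity of the curve}
\subsection{Proof of Theorem \ref{unique}}
By Lemma \ref{lattice}(i) it is enough to consider solutions $R^1\ge R^2$ with the same initial value.

\subsubsection{The one-sided condition}
Assume (\ref{onesided}). After replacing $m$ by $m+|b|\lambda+\sqrt{|b|}$, we have $-\beta\,d\nu\le\min(m\lambda,m^2\lambda^2)dt$. By (\ref{transf}), $D:=g(S^1)-g(S^2)\ge0$ satisfies
$$
dD=\Sigma\,dW-bD\,dt-\beta\ind{S^2\le0<S^1}d\nu,\qquad\Sigma:=2a(S^1)\sqrt{R^1}-2a(S^2)\sqrt{R^2}.
$$
On $\{S^2\le0<S^1,\ c>0\}$ put $u_i:=R^i/c$. Then $u_2\le1<u_1$ and
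$$
0\le\frac\Sigma{2\lambda}+\beta=(1-p)(\sqrt{u_1}-1)+p(1-\sqrt{u_2})\le\frac Dc.
$$
Hence $|\beta|\le|\Sigma|/(2\lambda)+D/c$, and so $|\beta|\min(m\lambda,m^2\lambda^2)\le m|\Sigma|+m^2D$ on this set. Lemma \ref{tools}(iv) gives $D=0$. (For $\beta=0$ the term with $d\nu$ is absent.) If $0<p<1$, this means $R^1=R^2$.

For $p\in\{0,1\}$ put $\Delta:=R^1-R^2$. If $p=1$, then $D=0$ shows that $S^1=0$ implies $\Delta=0$. If $p=0$, it shows that $S^2=0$ implies $\Delta=0$. In both cases $\beta\ind{\Delta>0}(d\ell(S^1)-d\ell(S^2))\le0$. Since $d\Delta=\ind{\Delta>0}d\Delta$ by Lemma \ref{tools}(i), the drift of $\Delta$ is at most $|b|\Delta\,dt$. So $\Delta=0$, and (ii) is proved.

If $\delta>0$ and $\lambda\in H^{1,2}_{loc}(\R^+)$, then $2\lambda\lambda'-\delta\le\min(2|\lambda'|\lambda,|\lambda'|^2\lambda^2/\delta)$. Thus (ii) contains (i) for $p\ge\frac12$.

\subsubsection{The case $0<p<\frac12$}
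Let $\delta>0$ and $\lambda\in H^{1,2}_{loc}(\R^+)$. Fix $r\in(\frac12,1)$ with $\kappa_r>0$. We add to $R^r$ a correction that cancels the local time in (\ref{pow}). Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $N\ge1$ put
$$
\alpha:=\frac{r(1-2p)}p,\qquad G(u):=\alpha\int_1^{u\vee1}v^{-\delta/2}\chi(v/N)\,dv,\qquad h(u):=u^r+G(u).
$$
Taking left derivatives at $u=1$, define $\psi(u):=2\sqrt u\,h'(u)$, $j(u):=rG(u)-uG'(u)$ and
$$
k(u):=2uh''(u)+\delta h'(u)=\kappa_ru^{r-1}+\frac{2\alpha}Nu^{1-\delta/2}\chi'(u/N).
$$
The last term is supported in $[N,2N]$. Its derivative is $O(N^{-1-\delta/2})$, which is $o(N^{r-2})$ because $\kappa_r>0$. So we can fix $N$ such that $k'<0$ on $(0,\infty)$. We claim that for $0<v\le u$
\begin{equation}\label{key}
|j(u)-j(v)|\le C|\psi(u)-\psi(v)|+C\sqrt{(k(v)-k(u))(h(u)-h(v))}.
\end{equation}
Let $l$ be the length of $[v,u]\cap[\frac12,2N]$. The square root is at least $l/C$. The function $j$ is constant on $(0,1]$ and on $[2N,\infty)$, and Lipschitz on $(1,2N]$. So the left side is at most $Cl+\alpha\ind{v\le1<u}$. Finally, $\psi$ jumps by $2\alpha$ at $1$, so that $|\psi(u)-\psi(v)|\ge\alpha$ if $v\le1<u$ and $l$ is small. This proves (\ref{key}).

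For a solution $R$, put $u:=R/c$ and $U:=c^rG(u)$ on $\{c>0\}$, and $U:=0$ elsewhere. On $\{c>0\}$, $U$ is a smooth function of $(c,S^+)$, and $dS^+=\ind{S>0}dZ+p\,d\ell$ by (\ref{transf}). It\^o's formula gives, on this set,
$$
dU=2c^{r-1/2}\sqrt u\,G'(u)dW+c^{r-1}\big(2uG''(u)+\delta G'(u)-bcuG'(u)+c'j(u)\big)dt+\alpha pc^{r-1}d\ell.
$$
Since $G'$ vanishes for $u\ge2N$, the coefficient of $dW$ is locally bounded, and that of $dt$ is bounded by $C(R^{r-1}+c^r+\lambda^{2r-1}|\lambda'|)$. By Proposition \ref{power}, all three terms are integrable over $[0,t]\cap\{c>0\}$. Also $|U|\le Cc^r$. We may therefore sum over the components of $\{c>0\}$. Thus the formula holds on $\R^+$, with zero coefficients on $\{c=0\}$.

Let $H:=R^r+U$, which at each time is a strictly increasing function of $R$. Put $m:=2\lambda'+b\lambda\in L^2_{loc}(\R^+)$. Since $\alpha p+\beta r=0$, we obtain
\begin{align*}
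dH&=c^{r-1/2}\psi(u)dW+\big(c^{r-1}k(u)+c^{r-1/2}m\,j(u)-brH\big)dt&&\mbox{on }\{c>0\},\\
dH&=2rR^{r-1/2}dW+(\kappa_rR^{r-1}-brH)dt&&\mbox{on }\{c=0\}.
\end{align*}
Let $D:=H^1-H^2\ge0$, and let $\Sigma$ be its diffusion coefficient. On $\{c>0\}$ put $M:=c^{r-1}(k(u_2)-k(u_1))\ge0$, where $u_i=R^i/c$. By (\ref{key}), for a.e. time,
$$
c^{r-1/2}|m|\,|j(u_1)-j(u_2)|\le C|m||\Sigma|+C|m|\sqrt{MD}\le C|m||\Sigma|+M+C^2m^2D.
$$
So the drift of $D$ is at most $\big(C|m||\Sigma|+(C^2m^2+|b|)D\big)dt$. On $\{c=0\}$ it is at most $|b|D\,dt$. Lemma \ref{tools}(iv) gives $D=0$, which completes the proof.\hfill$\Box$

\subsection{Proof of Theorem \ref{nonunique}}
We first study the equation
\begin{equation}\label{sbm}
dX=dB+|\beta|\,d\ell(X-\gamma),\qquad0<|\beta|<1,
\end{equation}
where $B$ is a Brownian motion. If $\gamma$ is affine, then $X-\gamma$ is a skew Brownian motion with constant drift. In that case there is a pathwise unique strong solution, which increases with its initial value \cite{LG}. By concatenation the same holds for piecewise affine $\gamma$. We write $P_z$, $E_z$ when $X_0=z$.

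\subsubsection{Amplification of the drift by homogenization}
A {\it schedule} of duration $T$ is a finite family of disjoint closed subintervals of $(0,T)$, each carrying an affine function $\gamma$. The associated process solves (\ref{sbm}) on these intervals, and $dX=dB$ elsewhere. The process $A:=X-X_0-B$ is increasing. We define the {\it flux} of the schedule as
$$
\frac1T\int_\R E_z[A_T]\,dz.
$$
It is invariant under Brownian scaling. Suppose that $|\gamma|\le L$, and let $B^*:=\sup_{t\le T}|B_t|$. By considering the first and the last contact with $\gamma$, we see that $A_T\le2(L+B^*)\ind{B^*\ge|z|-L}$. So $E_z[A_T]$ and $E_z[A_T^2]$ are bounded and have Gaussian decay in $z$. In particular the flux is finite. It is positive for a schedule with one constant piece.

\begin{lem}\label{homog}
Let $\kappa$ be the flux of some schedule. Let $f$ be bounded and Lipschitz on $[0,T]\times\R$, with each $f(t,\cdot)$ a probability density. Then there are random schedules of duration $T$, independent of $B$, whose processes $X^n$ satisfy $X^n_T\to\overline X_T$ in $L^1$ for every initial value $z$, where
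$$
d\overline X_t=dB_t+\kappa f(t,\overline X_t)dt,\qquad\overline X_0=z.
$$
\end{lem}
\begin{proof}
Normalize the given schedule to duration one, and put $m_1(z):=E_z[A_1]$, $m_2(z):=E_z[A_1^2]$. Let $h:=T/n$. On $[ih,(i+1)h]$ use this schedule, scaled by $h$ in time and by $\sqrt h$ in space, and shifted in space by $\xi_i$. Here the $\xi_i$ are independent, with densities $f(ih,\cdot)$. Condition on $\xi_0,\dots,\xi_{i-1}$ and on $B$ up to time $ih$, and let $y:=X^n_{ih}$. The next increment of $A$ has conditional mean
$$
h\int m_1(v)f(ih,y-\sqrt h\,v)\,dv=h\kappa f(ih,y)+O(h^{3/2}),
$$
and conditional second moment $h^{3/2}\int m_2(v)f(ih,y-\sqrt h\,v)\,dv=O(h^{3/2})$, uniformly in $y$. By orthogonality of martingale increments,
$$
X^n_{ih}=z+B_{ih}+\sum_{l<i}h\kappa f(lh,X^n_{lh})+e_i,\qquad\max_{i\le n}E|e_i|=O(h^{1/4}).
$$
The same relation holds for $\overline X$. The discrete Gronwall inequality concludes the proof.
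\end{proof}

\begin{lem}\label{flux}
There are schedules of arbitrarily large flux.
\end{lem}
\begin{proof}
Suppose that the supremum $\kappa^*>0$ of all fluxes is finite, and let $\kappa>0$ be a flux. Apply Lemma \ref{homog} with $f(t,y)=\varphi(y-t)$, where $\varphi$ is a smooth probability density supported in $[0,1]$. Every realization of the random schedules has flux at most $\kappa^*$. By Fubini's theorem and Fatou's lemma,
\begin{equation}\label{wave}
\kappa^*\ge\frac1T\int_\R E_z\int_0^T\kappa\varphi(V_t)\,dt\,dz,\qquad V_t:=\overline X_t-t.
\end{equation}
The diffusion $V$ has drift $\kappa\varphi-1$ and tends to $-\infty$. Its Green function, computed from scale function and speed measure, gives
$$
\Psi(\kappa):=E_1\int_0^\infty\kappa\varphi(V_t)\,dt=\kappa\int\varphi(y)\int_{-\infty}^y2\exp\Big(2\int_v^y(\kappa\varphi-1)\Big)dv\,dy.
$$
The integral in $v$ exceeds $1$ wherever $\varphi(y)>0$. So $\Psi$ is continuous, and $\Psi(\kappa)>\kappa$ for all $\kappa>0$.

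Let $0<\eta<\frac12$ and $z\in[1,(1-2\eta)T]$. Then $V$ reaches $1$ before time $(1-\eta)T$ with a probability that tends to one as $T\to\infty$, uniformly in $z$. By the strong Markov property, (\ref{wave}) yields $\kappa^*\ge(1-2\eta)\Psi(\kappa)$. Letting $\eta\to0$ and $\kappa\to\kappa^*$, we get $\kappa^*\ge\Psi(\kappa^*)$, a contradiction.
\end{proof}

\subsubsection{Reliable blocks with polynomial slope}
A {\it block} of duration $T$ is a continuous piecewise affine function $\gamma$ on $[0,T]$ such that $\gamma(0)=\gamma(T)=0$ and the solution of (\ref{sbm}) satisfies $P_0(X_T<3)\le T$. Its {\it copy with scale $\rho$ and base $y$} is $t\mapsto y+\rho\gamma(t/\rho^2)$, placed on a time interval of length $\rho^2T$. We say that the copy {\it fails} if $X\ge y$ at its beginning and $X<y+3\rho$ at its end. By scaling and monotonicity, failure has probability at most $T$, conditionally on the past.

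\begin{lem}\label{blocks}
There are constants $L\ge4$ and $C$, and for each $n\ge1$ a block $\gamma_n$ of duration $T_n\le n^{-2}$, such that $|\gamma_n|\le L$ and $\|\gamma_n'\|_\infty+1/T_n\le Cn^C$.
\end{lem}
\begin{proof}
We first construct one block of duration $T=10^{-3}$. In Lemma \ref{homog} take $z=0$, and let $f(t,\cdot)$ be the standard normal density. Then $\overline X_T\to\infty$ in probability as $\kappa\to\infty$. Indeed, if $\overline X_T-B_T\le M$, then $\overline X$ stays in $[-B^*,M+B^*]$, so that $\kappa T\min f\le M$, the minimum being taken over this interval. By Lemmas \ref{flux} and \ref{homog}, some random schedule has $P_0(X_T<3)<T$, and hence so does one of its realizations. Fill its gaps by linear interpolation, with value zero at $0$ and $T$. This can only increase $X_T$, so it gives a block.

Next, from a block $\gamma$ of duration $T\le10^{-3}$ we build a block $\widehat\gamma$ of duration $\frac{181}{400}T$. Let $\rho:=\frac1{20}$. We use $181$ slots of length $\rho^2T$, grouped into $60$ stages of three slots each and one final slot. In stage $i=0,\dots,59$, the curve moves linearly to $(i-1)\rho$ and then runs through two copies of $\gamma$ with scale $\rho$ and base $(i-1)\rho$. In the final slot it returns linearly to zero.

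Suppose that the increment of $B$ over each slot is at least $-\rho/2$, and that in no stage both copies fail. The complementary event has probability at most
$$
181\,e^{-1/(8T)}+60\,T^2\le\tfrac{181}{400}T.
$$
If $X\ge i\rho$ at the beginning of stage $i$, then both copies begin with $X\ge(i-1)\rho$. One of them ends with $X\ge(i+2)\rho$, so the stage ends with $X\ge(i+\frac32)\rho$. By induction from $X_0=0$, the final slot ends with $X\ge60\rho=3$. Thus $\widehat\gamma$ is a block. Moreover
$$
\|\widehat\gamma\|_\infty\le3+\|\gamma\|_\infty/20,\qquad\|\widehat\gamma'\|_\infty\le\max(20\|\gamma'\|_\infty,\,1200/T).
$$
After $l$ iterations the duration is $10^{-3}(181/400)^l$, the slope is at most $C20^l$, and the supremum norm is bounded independently of $l$. Take the first $l$ for which the duration is at most $n^{-2}$.
\end{proof}

\subsubsection{Construction of the curve}\label{curve}
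Put
$$
\rho_n:=\Big(\frac{L+1}{L+2}\Big)^n,\qquad y_n:=(L+1)\rho_n,\qquad t_n:=\sum_{i\ge n}2\rho_i^2T_i\le C\rho_n^2n^{-2}.
$$
Then $y_{n-1}=y_n+\rho_n$. Let $N$ be so large that $t_N<1$ and $(2L+3)\rho_N<\frac12$. For $n\ge N$ let $I_n^+:=[t_{n+1},t_n]$ and $I_n^-:=[-t_n,-t_{n+1}]$.

On the first half of $I_n^\pm$, let $\gamma$ be the copy of $\gamma_n$ with scale $\rho_n$ and base $\pm y_n$. On the second half let it move linearly to the next base, which is $y_{n-1}$ for $I_n^+$ and $-y_{n+1}$ for $I_n^-$. In both cases the next base is higher by at most $\rho_n$. Put $\gamma(0):=0$, and extend $\gamma$ continuously by constants outside $[-t_N,t_N]$. Then
\begin{equation}\label{height}
\rho_n\le\pm\gamma\le(2L+1)\rho_n\quad\mbox{on }I_n^\pm,
\end{equation}
and $\int|\gamma'|^q\,dt\le C\sum_nn^{C}\rho_n^{2-q}<\infty$ for $1\le q<2$. Let $\epsilon$ be the sign of $\beta$. The curve
$$
\lambda(t):=1+\epsilon\gamma(t-1)
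$$
is strictly positive and has the required regularity. We show that it drives the process to the point $R_1=1$ with positive probability, and that solutions branch there.

For a solution $R$ put $X_t:=\epsilon(\sqrt{R_{1+t}}-1)$. We consider $X$ on $[s,s+t_N]$, where $s=-t_N$ or $s=0$, conditionally on the past at time $s$, and we assume $|X_s|\le y_N$. By It\^o's formula and Lemma \ref{tools}(iii), $X$ solves (\ref{sbm}) as long as $|X|<\frac12$, with
$$
dB_t:=\epsilon\,dW_{1+t}+\frac\epsilon2\Big(\frac{\delta-1}{\sqrt{R_{1+t}}}-b\sqrt{R_{1+t}}\Big)\ind{|X_t|<1/2}dt.
$$
This drift is bounded. So $B$ has Brownian increments on $[s,s+t_N]$ under a Girsanov measure $Q$, and $P(\cdot)\le CQ(\cdot)^{1/2}$ with $C$ depending only on $\delta$ and $b$.

Let $\Omega_0$ be the event that $|B_t-B_0|<\rho_n$ on each interval $I_n^\pm\subset[s,s+t_N]$. By the maximal inequality, $Q(\Omega_0^c)\le\sum_{n\ge N}t_n/\rho_n^2\le C/N$. Off the curve $X$ moves like $B$. Hence on $\Omega_0$ we have $|X|\le(2L+3)\rho_N<\frac12$, and (\ref{sbm}) holds throughout. By pathwise uniqueness on affine pieces, the event that $\Omega_0$ occurs and some copy fails has $Q$-probability at most $\sum_{n\ge N}T_n$. We now fix $N$ so large that the event
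$$
\Omega_1:=\Omega_0\cap\{\mbox{no copy in $[s,s+t_N]$ fails}\}
$$
has $P$-probability at least $\frac23$, for every solution and every such $X_s$.

On $\Omega_1$, suppose that $X$ is at or above the base at the beginning of $I_n^\pm$. After the copy it exceeds this base by at least $3\rho_n$, and it loses at most $2\rho_n$ in the second half. So it ends at or above the next base. This has three consequences on $\Omega_1$.
\begin{itemize}
\item[(A)] {\it If $s=-t_N$ and $X_s\in[-y_N,-\rho_N]$, then $X_0=0$.} Indeed, $X_{-t_n}\ge-y_n$ for all $n\ge N$, so $X_0\ge0$. Suppose that $X_0>0$. Let $u<0$ be the last contact time with $\gamma$, or $u=s$ if there is none, and let $u\in I_n^-$. By (\ref{height}), $X_u\le-\rho_n$. Thus $X_0=X_u+B_0-B_u<0$, a contradiction.
\item[(B)] {\it If $s=0$ and $X_0>0$, then $X_{t_N}\ge y_{N-1}$.} Indeed, $X_{t_{n+1}}\ge y_n$ for large $n$ by continuity, and this inequality propagates forward in time.
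\item[(C)] {\it If $s=0$ and $X_0<0$, then $X_{t_N}\le\rho_N$.} Indeed, by (\ref{height}) the path $X_0+B_t-B_0$ never meets $\gamma$.
\end{itemize}

Consider the largest solutions started at time $1$ from points $x'$. They increase with $x'$, by Lemma \ref{lattice}(i). By Lemma \ref{lattice}(ii), their limits as $x'\downarrow1$ and as $x'\uparrow1$ are solutions with $R_1=1$. By (B) and (C), one limit has $P(X_{t_N}\ge y_{N-1})\ge\frac23$, and the other has $P(X_{t_N}\le\rho_N)\ge\frac23$. As $\rho_N<y_{N-1}$, these are two different strong solutions started from $R_1=1$.

Finally, let $R$ be a solution with any initial value $x\ge0$. On $[0,1-t_N]$ the curve is constant, and $R_t>0$ a.s. for a.e. $t$. While $R$ stays in a compact subset of $(0,\infty)$ during this period, the equation (\ref{transf}) for $g(S)$ has bounded coefficients and a diffusion coefficient bounded away from zero. A solution of such an equation stays in any tube around a continuous path from its starting point with positive probability \cite[Section I.8]{Ba}. Hence $P(X_{-t_N}\in[-y_N,-\rho_N])>0$, and (A) gives $P(R_1=1)>0$.

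On $\{R_1=1\}$ we may continue $R$ by either of the two solutions above. So the largest and the smallest solution started from $x$ differ. Both are strong, and since they are ordered, their laws differ.\hfill$\Box$

\subsection{Concluding remarks}
\begin{rem}
The value $p=0$ has to be excluded in Theorems \ref{exist}(iii) and \ref{unique}(i). Take $\sigma=2$, $\delta=3$, $b=x=0$ and $\lambda(t)=t$. The process kept below $t^2$ by Skorokhod reflection is admissible and satisfies condition (c) of Proposition \ref{crit} with $p=0$. So it is a solution. For this solution $\int_0^tR_s^{-1/2}ds=\infty$, and (\ref{root}) has no meaning. A second solution follows the squared Bessel process, which stays above $t^2$ for small $t>0$, and is reflected only after it meets the curve.
\end{rem}

\begin{rem}
Theorems \ref{unique} and \ref{nonunique} determine the threshold for uniqueness in the scale $H^{1,q}_{loc}$ when $\delta>0$ and $p\in(0,1)\setminus\{\frac12\}$. They do not characterize the individual curves for which the solution is unique. For $\delta=0$ we have proved uniqueness only under (\ref{onesided}).
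\end{rem}

\end{document}
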